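\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RCD}{\mathsf{RCD}^{*}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Monge problem without disintegration]{The Monge problem in $\RCD(K,N)$ spaces\\ without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cavalletti's theorem that, in an $\RCD(K,N)$ space $(X,d,m)$ with $N<\infty$, the Monge problem for the distance cost has a solution whenever $\mu_0\ll m$ and $W_1(\mu_0,\mu_1)<\infty$. We also reprove his structure theorem for transport rays. Curvature is used once, to study the nearest point projection onto a closed set. The rest is an argument about the partial order defined by a Kantorovich potential. No measure is disintegrated and no one-dimensional transport problem is solved.
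\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,d,m)$ be an $\RCD(K,N)$ space, with $K\in\R$ and $1\le N<\infty$, and let $\mu_0,\mu_1$ be Borel probability measures on $X$ with $\mu_0\ll m$. The Monge problem asks for a Borel map $T:X\to X$ attaining
\begin{equation}\label{E:monge}
\inf_{T_\sharp\mu_0=\mu_1}\int_X d(x,T(x))\,\mu_0(dx).
\end{equation}
Cavalletti \cite{Cav14} proved that such a map exists, and that the transport rays of the problem do not branch outside a null set. This note gives a shorter proof of both results.

In $\R^n$, Sudakov \cite{Sud} proposed to solve \eqref{E:monge} by disintegrating the measures into lower-dimensional pieces, but his argument had a gap. Complete proofs for the Euclidean norm were given in \cite{EG,CFM,TW}, for Riemannian manifolds in \cite{FM}, and for general norms in \cite{Car,CD11}. Ambrosio, Kirchheim and Pratelli \cite{AP,AKP} singled out a good optimal plan by minimizing a second cost. With this device the disintegration can sometimes be avoided. Bernard and Buffoni \cite{BB} do so on compact Finsler manifolds, using the Lipschitz regularity of the directions of the rays. Champion and De Pascale \cite{CD10,CD11} do so in $\R^n$, using density points and a variational approximation; see also \cite{DR,Kob}.

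For spaces with synthetic curvature bounds, the proofs known to us follow the scheme of Bianchini and Cavalletti \cite{BC}. One constructs a measurable cross-section of the rays, disintegrates $m$ and an optimal plan, proves that the conditional measures have no atoms, solves the problem on each ray, and glues the solutions. This is the route of \cite{Cav14}, of the survey \cite{Cav17}, and of the recent Lorentzian version \cite{Akd}. Deng's deep theorem that $\RCD(K,N)$ spaces are non-branching \cite{Deng} disposes of branching but leaves the other steps in place. We do not use it.

\subsection{The results}
Let $\Pi(\mu_0,\mu_1)$ be the set of probability measures on $X\times X$ with marginals $\mu_0$ and $\mu_1$, called plans, and put
\[
W_1(\mu_0,\mu_1)=\min_{\eta\in\Pi(\mu_0,\mu_1)}\int d(x,y)\,\eta(dxdy).
\]
When this value is finite, the set of minimizers is denoted by $\Pi_{opt}(\mu_0,\mu_1)$. To solve \eqref{E:monge} it is enough to find one minimizer that is concentrated on a graph.

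Optimal plans move mass along the rays of a $1$-Lipschitz function $u$. The first theorem describes these rays. In it, $R(x)$ is the set of points $y$ with $|u(x)-u(y)|=d(x,y)$, $\T_e$ is the set where $R(x)\ne\{x\}$, and $a$ and $b$ are the sets of initial and final points (Definition \ref{D:rays}).

\begin{theorem}\label{T:1}
Let $(X,d,m)$ be an $\RCD(K,N)$ space with $1\le N<\infty$, and let $u:X\to\R$ be $1$-Lipschitz. There is a Borel set $\T\subset\T_e$ with $m(\T_e\setminus\T)=0$ such that:
\begin{enumerate}
\item for $x\in\T$, the set $R(x)$ is a single geodesic, that is, it is isometric to a closed, possibly unbounded, interval of $\R$;
\item for $x,y\in\T$, either $R(x)=R(y)$ or $R(x)\cap R(y)\subset a\cup b$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:2}
Let $(X,d,m)$ be an $\RCD(K,N)$ space with $1\le N<\infty$. Let $\mu_0,\mu_1$ be Borel probability measures with $\mu_0\ll m$ and $W_1(\mu_0,\mu_1)<\infty$. Then there is a Borel map $T:X\to X$ with $T_\sharp\mu_0=\mu_1$ and
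\[
\int_X d(x,T(x))\,\mu_0(dx)=W_1(\mu_0,\mu_1).
\]
More precisely, $\int\sqrt{1+d^2}\,d\eta$ has exactly one minimizer in $\Pi_{opt}(\mu_0,\mu_1)$, and this minimizer is induced by such a map.
\end{theorem}

Every map gives a plan, so the infimum in \eqref{E:monge} is attained and equals $W_1(\mu_0,\mu_1)$. No moment condition is imposed on the marginals.

The proof rests on one observation: a point of $R(x)$ is a nearest point to $x$ in its own level set of $u$, and moving to nearest points is optimal for the cost $d^2$. The theorem of Gigli, Rajala and Sturm \cite{GRS} on the cost $d^2$, which is also the basis of \cite{Cav14}, then has two consequences. Almost every $R(x)$ is totally ordered (Proposition \ref{P:chain}), and a set of positive measure that moves forward contains two points of the same ray (Proposition \ref{P:two}). If the plan selected in Theorem \ref{T:2} split the mass of a set of positive measure, these two facts would produce one journey strictly nested inside another. Exchanging the two destinations would then lower the second cost.

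The ingredients have the following sources. The use of level sets of $u$ to pass from $d$ to $d^2$ is Cavalletti's idea \cite[Sections 4 and 6]{Cav14}. The second cost and the exchange argument come from \cite{AP,AKP}. Our last section is closest to Bernard and Buffoni \cite{BB}, who show that the set where mass splits meets each ray in a countable set and then apply a Fubini theorem in Lipschitz coordinates. Proposition \ref{P:two} takes the place of that Fubini theorem. Its pigeonhole argument is the one used in \cite{BC} to exclude atoms of conditional measures. Our contribution is to show that these ideas can be combined directly, at the level of sets. The cross-section, the ray map, the disintegrations, the contraction estimate and the gluing of \cite{Cav14} all become unnecessary, and no result of that paper is used.

\section{$\RCD$ spaces}\label{S:rcd}

We refer to \cite{EKS,GRS} for the definition of $\RCD(K,N)$. As usual, $m$ has full support and is finite on bounded sets. The space $(X,d)$ is then proper and geodesic.

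Let $\Geo(X)$ be the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$ with the uniform distance. It is proper by the Arzel\`a--Ascoli theorem. We write $e_t(\gamma)=\gamma_t$, and $P_1$ for the projection onto the first factor of a product. A probability measure $\nu$ on $\Geo(X)$ is an \emph{optimal geodesic plan} if $(e_0,e_1)_\sharp\nu$ minimizes $\int d^2$ among the plans with the same marginals.

The following is contained in \cite[Theorem 1.1 and Corollary 1.6]{GRS}, which builds on \cite{RS}.

\begin{theorem}[Gigli--Rajala--Sturm]\label{T:GRS}
Let $\nu$ be a compactly supported optimal geodesic plan in an $\RCD(K,N)$ space, $1\le N<\infty$, with $(e_0)_\sharp\nu\ll m$. Then:
\begin{enumerate}
\item $\nu$ is concentrated on a Borel set on which $e_0$ is injective;
\item $(e_t)_\sharp\nu\ll m$ for every $t\in[0,1)$.
\end{enumerate}
\end{theorem}

We use no other consequence of the curvature condition. The same two conclusions hold in essentially non-branching $\MCP(K,N)$ spaces \cite[Theorem 1.1]{CM}, so our proofs apply there without change.

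\section{From $d$-geodesics to $d^2$-geodesics}\label{S:order}

Fix a $1$-Lipschitz function $u:X\to\R$, and write $L_c=\{u=c\}$. In the notation of \cite{Cav14}, $u=-\varphi^d$.

\begin{definition}\label{D:rays}
Put
\[
\Gamma=\{(x,y)\in X\times X: u(y)-u(x)=d(x,y)\}.
\]
We write $x\preceq y$ if $(x,y)\in\Gamma$, and $x\prec y$ if moreover $x\ne y$. Two points $x,y$ are \emph{comparable} if $x\preceq y$ or $y\preceq x$. The set of points comparable with $x$ is $R(x)$, and $\T_e=\{x:R(x)\neq\{x\}\}$. The sets of \emph{initial} and \emph{final} points are
\[
a=\{z:\text{no $x$ satisfies }x\prec z\},\qquad b=\{z:\text{no $y$ satisfies }z\prec y\}.
\]
\end{definition}

Replacing $u$ by $-u$ reverses $\preceq$ and exchanges $a$ with $b$. It changes neither the sets $R(x)$ nor the family $\{L_c\}_{c\in\Q}$. This is what ``by symmetry'' means below.

\begin{lemma}\label{L:order}
The set $\Gamma$ is closed, and the following hold.
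\begin{enumerate}
\item $\preceq$ is a partial order, and $x\prec y$ implies $u(x)<u(y)$.
\item If $\gamma\in\Geo(X)$ and $\gamma_0\preceq\gamma_1$, then $\gamma_s\preceq\gamma_t$ for all $s\le t$.
\item If $y\in R(x)\cap L_c$, then $y$ is a nearest point to $x$ in $L_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only transitivity needs checking. If $x\preceq y\preceq z$, then
\[
d(x,z)\le d(x,y)+d(y,z)=u(z)-u(x)\le d(x,z).
\]
In (2), the function $u\circ\gamma$ is $d(\gamma_0,\gamma_1)$-Lipschitz and increases by $d(\gamma_0,\gamma_1)$ on $[0,1]$, so it is affine with that slope. For (3), note that $d(x,y)=|c-u(x)|\le d(x,L_c)$.
\end{proof}

For a nonempty closed set $F\subset X$, the shortest geodesics to $F$ form the closed set
\[
G_F=\{\gamma\in\Geo(X):\gamma_1\in F,\ d(\gamma_0,\gamma_1)=d(\gamma_0,F)\}.
\]
The next lemma is the only place where Theorem \ref{T:GRS} is applied. Its first part is also a special case of \cite[Theorem 1.3]{GRS}.

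\begin{lemma}\label{L:nearest}
Let $F\subset X$ be nonempty and closed.
\begin{enumerate}
\item $m$-almost every point has only one nearest point in $F$.
\item If $C\subset G_F$ is compact and $m(e_0(C))>0$, then $m(e_t(C))>0$ for every $t\in[0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every compactly supported probability measure $\nu$ on $G_F$ is an optimal geodesic plan. Indeed, a plan with the same marginals as $(e_0,e_1)_\sharp\nu$ is concentrated on $X\times F$, so its quadratic cost is at least
\[
\int d(\gamma_0,F)^2\,\nu(d\gamma)=\int d(\gamma_0,\gamma_1)^2\,\nu(d\gamma).
\]
Recall also that a continuous surjection between compact metric spaces has a Borel right inverse \cite[Theorem 6.9.7]{Bog}. For a compact set $A$ with $m(A)>0$, write $m_A=m(A)^{-1}m|_A$.

(1) If $x$ has two nearest points, then two different elements of $G_F$ start at $x$. They lie in disjoint closed balls of $G_F$ with rational radii and centres in a fixed countable dense set. It is therefore enough to show that $A=e_0(C_1)\cap e_0(C_2)$ is null whenever $C_1,C_2\subset G_F$ are compact and disjoint. Suppose that $m(A)>0$, and take Borel maps $S_i:A\to C_i$ with $e_0\circ S_i=\mathrm{Id}$. By Theorem \ref{T:GRS}(1), the measure
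\[
\tfrac12\big((S_1)_\sharp m_A+(S_2)_\sharp m_A\big)
\]
is concentrated on a Borel set on which $e_0$ is injective. For $m_A$-almost every $x$, this set contains both $S_1(x)$ and $S_2(x)$. These are different geodesics starting at $x$, a contradiction.

(2) Let $A=e_0(C)$, and take a Borel map $S:A\to C$ with $e_0\circ S=\mathrm{Id}$. The probability measure $(e_t\circ S)_\sharp m_A$ is concentrated on $e_t(C)$, and it is absolutely continuous by Theorem \ref{T:GRS}(2).
\end{proof}

\section{The transport set}\label{S:transport}

Define the set of \emph{branching points} by
\[
B=\{x\in X: R(x)\text{ contains two points that are not comparable}\}.
\]
It is the projection of the intersection of a closed and an open subset of $X^3$, so it is $\sigma$-compact.

\begin{proposition}\label{P:chain}
$m(B)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:nearest}(1), almost every $x$ has only one nearest point in each nonempty $L_c$ with $c\in\Q$. Fix such an $x$, and let $y,z\in R(x)$. If $y\preceq x\preceq z$ or $z\preceq x\preceq y$, then $y$ and $z$ are comparable. Otherwise, by symmetry, we may assume that $x\prec y$, $x\prec z$ and $u(y)\le u(z)$. Let
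\[
\alpha:[u(x),u(y)]\to X,\qquad \beta:[u(x),u(z)]\to X
\]
be unit speed geodesics from $x$ to $y$ and from $x$ to $z$. For every $c\in[u(x),u(y)]$, Lemma \ref{L:order} shows that $\alpha(c)$ and $\beta(c)$ are nearest points to $x$ in $L_c$. Hence $\alpha(c)=\beta(c)$ for rational $c$, and by continuity for all $c$ in this interval. Thus $y=\beta(u(y))\preceq z$, and so $x\notin B$.
\end{proof}

The next proposition replaces the study of conditional measures.

\begin{proposition}\label{P:two}
Let $c\in\R$, and let $A$ be a compact set with $m(A)>0$. Suppose that for every $x\in A$ there is $y\in L_c$ with $x\prec y$. Then $A$ contains two points $x\prec x'$.
\end{proposition}

\begin{proof}
The set
\[
C=\{\gamma\in\Geo(X):\gamma_0\in A,\ \gamma_0\preceq\gamma_1,\ u(\gamma_1)=c\}
\]
is closed and bounded, hence compact. We have $e_0(C)=A$ by assumption, and $C\subset G_{L_c}$ by Lemma \ref{L:order}(3). By Lemma \ref{L:nearest}(2) and Proposition \ref{P:chain}, each of the uncountably many Borel sets $e_t(C)\setminus B$, $t\in[0,1)$, has positive measure. Since $m$ is $\sigma$-finite, two of them intersect. So there are $\gamma,\gamma'\in C$ and $s\ne t$ with
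\[
z:=\gamma_s=\gamma'_t\notin B.
\]
The points $\gamma_0,\gamma'_0\in A$ belong to $R(z)$, so they are comparable. They are distinct, because
\[
(1-s)\big(c-u(\gamma_0)\big)=c-u(z)=(1-t)\big(c-u(\gamma'_0)\big)
\]
and $c-u(\gamma_0)>0$.
\end{proof}

\section{Structure of the transport rays}

This section is not needed for Theorem \ref{T:2}.

\begin{proof}[Proof of Theorem \ref{T:1}]
\emph{Step 1: the set $\T$.}
Let $E$ be the union of the sets
\[
e_0\big(\{\gamma\in G_{L_c}:\gamma_t\in B\}\big),\qquad c\in\Q\cap u(X),\quad t\in\Q\cap(0,1).
\]
Each set in braces is a countable union of compact sets $C$, and these satisfy $m(e_t(C))\le m(B)=0$. By Lemma \ref{L:nearest}(2), $E$ is a $\sigma$-compact null set. Like $B$, it is unchanged when $u$ is replaced by $-u$. The set $\T_e$ is $\sigma$-compact, being the union of the two projections of $\Gamma\setminus\{x=y\}$. We put
\[
\T=\T_e\setminus(B\cup E).
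\]

\emph{Step 2: proof of (1).}
If $x\notin B$, any two points of $R(x)$ are comparable, which means that $u:R(x)\to\R$ is an isometric embedding. Its image is closed because $R(x)$ is complete, and it is an interval by Lemma \ref{L:order}(2).

\emph{Step 3: proof of (2).}
If $x\notin B$ and $z\in R(x)$, then $R(x)\subset R(z)$. Hence
\begin{equation}\label{E:same}
x,z\notin B,\quad z\in R(x)\qquad\Longrightarrow\qquad R(x)=R(z).
\end{equation}
Let $x,y\in\T$, and suppose that some $z\in R(x)\cap R(y)$ is not in $a\cup b$. We show that $R(x)=R(y)$. If $x\preceq z\preceq y$ or $y\preceq z\preceq x$, this follows from \eqref{E:same}. Otherwise, by symmetry, we may assume that $x\preceq z$ and $y\preceq z$.

Since $z\notin b$, there is a point $w$ with $z\prec w$, and by Lemma \ref{L:order}(2) we can choose it so that $c=u(w)$ is rational. Let $\gamma$ be a geodesic from $x$ to $w$, so that $\gamma\in G_{L_c}$. Choose $t\in\Q\cap(0,1)$ with $u(\gamma_t)>u(z)$. Both $z$ and $\gamma_t$ lie in the totally ordered set $R(x)$, so $z\prec\gamma_t$. Therefore $\gamma_t\in R(x)\cap R(y)$. Moreover $\gamma_t\notin B$, because $x\notin E$. Now \eqref{E:same} gives $R(x)=R(\gamma_t)=R(y)$.
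\end{proof}

\section{Solution of the Monge problem}

Call a set $\Sigma\subset\Gamma$ \emph{ray-monotone} if it contains no two pairs $(x,y)$, $(x',y')$ with
\begin{equation}\label{E:nested}
x\prec x'\preceq y'\prec y.
\end{equation}
We write $\Sigma(x)=\{y:(x,y)\in\Sigma\}$.

\begin{proposition}\label{P:graph}
If $\Sigma\subset\Gamma$ is $\sigma$-compact and ray-monotone, then $\Sigma(x)$ has at most one point for $m$-almost every $x$.
\end{proposition}

\begin{proof}
For $c\in\Q$ consider the $\sigma$-compact set
\[
A_c=P_1\big(\{(x,y)\in\Sigma:u(y)<c\}\big)\cap P_1\big(\{(x,y)\in\Sigma:u(y)>c\}\big).
\]
If $x\notin B$, then $u$ is injective on $R(x)\supset\Sigma(x)$. So if $\Sigma(x)$ has two points, $x$ belongs to $B$ or to some $A_c$. By Proposition \ref{P:chain}, it is enough to show that every $A_c$ is null.

Suppose that $m(A_c)>0$, and take a compact set $A\subset A_c\setminus B$ with $m(A)>0$. Every $x\in A$ satisfies $u(x)<c$ and precedes a point where $u>c$. By Lemma \ref{L:order}(2), it strictly precedes a point of $L_c$. Proposition \ref{P:two} therefore gives $x\prec x'$ in $A$. Choose
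\[
y\in\Sigma(x)\ \text{ with }u(y)>c,\qquad y'\in\Sigma(x')\ \text{ with }u(y')<c.
\]
Then $x\prec x'\preceq y'$ and $x\preceq y$. Since $x\notin B$, the points $y'$ and $y$ are comparable, so $y'\prec y$. This is \eqref{E:nested}, a contradiction.
\end{proof}

We need two textbook facts, valid in any complete separable metric space. For (1) see \cite[Theorem 4.1]{Vil} and \cite[Theorem 6.1.4]{AGS}, or \cite[Theorem 3.2]{AP}. For (2) see \cite[Theorem 5.10(ii)]{Vil}, where for the cost $d$ the potential is $1$-Lipschitz and equal to its own transform.

\begin{theorem}\label{T:basic}
Let $\kappa:X\times X\to[0,\infty]$ be lower semicontinuous, and suppose that $\int\kappa\,d\eta<\infty$ for some $\eta\in\Pi(\mu_0,\mu_1)$.
\begin{enumerate}
\item The functional $\int\kappa\,d\eta$ attains its minimum on $\Pi(\mu_0,\mu_1)$. Every minimizer is concentrated on a Borel set $\Sigma$ such that
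\begin{equation}\label{E:exchange}
\kappa(x,y)+\kappa(x',y')\le\kappa(x,y')+\kappa(x',y)\qquad\text{for all }(x,y),(x',y')\in\Sigma.
\end{equation}
\item If $\kappa=d$ and $\eta_0$ is a minimizer, there is a $1$-Lipschitz function $u$ such that $u(y)-u(x)=d(x,y)$ for $\eta_0$-almost every $(x,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:2}]
\emph{Step 1: the potential.}
Fix $\eta_0\in\Pi_{opt}(\mu_0,\mu_1)$, take $u$ from Theorem \ref{T:basic}(2), and define $\Gamma$ by this $u$. Let $u_n=\max\{-n,\min\{u,n\}\}$. For every $\eta\in\Pi(\mu_0,\mu_1)$ with $\int d\,d\eta<\infty$, dominated convergence gives
\[
\int\big(u(y)-u(x)\big)\,\eta(dxdy)=\lim_{n\to\infty}\Big(\int u_n\,d\mu_1-\int u_n\,d\mu_0\Big).
\]
The right side does not depend on $\eta$, and the choice $\eta=\eta_0$ shows that it equals $W_1(\mu_0,\mu_1)$. Hence a plan of finite cost is optimal if and only if it is concentrated on $\Gamma$.

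\emph{Step 2: a ray-monotone optimal plan.}
Let $h(r)=\sqrt{1+r^2}$, and put $\kappa=h(d)$ on $\Gamma$ and $\kappa=+\infty$ elsewhere. This cost is lower semicontinuous because $\Gamma$ is closed. Since $r\le h(r)\le 1+r$, Step 1 shows that the plans of finite $\kappa$-cost are exactly the elements of $\Pi_{opt}(\mu_0,\mu_1)$. By Theorem \ref{T:basic}(1), $\int h(d)\,d\eta$ therefore attains its minimum on $\Pi_{opt}(\mu_0,\mu_1)$.

Let $\eta$ be any minimizer. It is concentrated on a set $\Sigma\subset\Gamma$ satisfying \eqref{E:exchange}, and by inner regularity we can take $\Sigma$ to be $\sigma$-compact. Suppose that two pairs in $\Sigma$ satisfy \eqref{E:nested}, and put
\[
p=d(x,x')>0,\qquad q=d(x',y')\geq0,\qquad r=d(y',y)>0.
\]
The pairs $(x,y')$ and $(x',y)$ belong to $\Gamma$, and distances add along the chain \eqref{E:nested}. So \eqref{E:exchange} reads
\[
h(p+q+r)-h(p+q)\le h(q+r)-h(q).
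\]
This is false, because $h'$ is strictly increasing. Hence $\Sigma$ is ray-monotone.

\emph{Step 3: the map.}
By Proposition \ref{P:graph} and $\mu_0\ll m$, there is a Borel set $D\subset P_1(\Sigma)$ with $\mu_0(D)=1$ such that, for $x\in D$, the set $\Sigma(x)$ is a single point $T(x)$. Put $T(x)=x$ for $x\notin D$. For every closed $F\subset X$, the set
\[
D\cap T^{-1}(F)=D\cap P_1\big(\Sigma\cap(X\times F)\big)
\]
is Borel, so $T$ is a Borel map. The plan $\eta$ is concentrated on the graph of $T$, that is, $\eta=(\mathrm{Id},T)_\sharp\mu_0$. Thus $T_\sharp\mu_0=\mu_1$ and
\[
\int_X d(x,T(x))\,\mu_0(dx)=\int d(x,y)\,\eta(dxdy)=W_1(\mu_0,\mu_1).
\]

Finally, the average of two minimizers is a minimizer, so it too is concentrated on a graph. The two corresponding maps then agree $\mu_0$-almost everywhere, which proves uniqueness.
\end{proof}

\end{document}
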